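\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\NN{\mathcal{N}}
\def\g{\mathfrak{g}}
\def\Q{\mathbf{Q}}

\begin{document}

\begin{center}
{\large\bfseries On the cofreeness of the Hopf algebra of Feynman graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Hopf algebras of Feynman graphs of QED, $\phi^3$ and
$\phi^4$ theory, overlapping divergences included, are cofree and
isomorphic to the Hopf algebra of rooted trees. For QED with $N$
flavours the Lie algebra of graphs has cohomological dimension $N$, and
no such isomorphism exists when $N\geq 2$.
\end{abstract}

\section{Introduction}

Kreimer's Hopf algebra of renormalization \cite{k} comes in two
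versions, one generated by decorated rooted trees \cite{ck} and one by
Feynman graphs \cite{kw,ck2}. Because of overlapping divergences, their
relation is not obvious. Kreimer \cite{k3} and Krajewski and Wulkenhaar
\cite{kw} showed that every graph becomes a linear combination of trees
once new primitive decorations are adjoined. Wulkenhaar's review
\cite{w} phrases this as an isomorphism with a Hopf algebra of trees.
The new primitives, however, are differences between a graph and a sum
of trees, and they live in an algebra which contains both. For the
algebra generated by the graphs alone, the construction gives an
embedding. It does not tell us whether that algebra is itself a tree
algebra, nor how many primitive elements it has.

For trees the structure is known. After the count of primitive elements
by Broadhurst and Kreimer \cite{bk}, Foissy \cite{f} proved that the
tree algebra is cofree, or equivalently that its dual Lie algebra is
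free. Chapoton \cite{ch} gave a homological proof, and the same holds
for planar trees \cite{f2}. These proofs rely on grafting arbitrarily
many branches at one place, whereas a vertex of a Feynman graph takes a
single vertex correction. For the simplest Lie algebra with such a
restriction, that of binary trees grafted at leaves, Ishida and Kawazumi
\cite{ik} showed that infinitely many generators are needed. For the
Hopf algebras of field theory in general, the vanishing of the higher
Hochschild cohomology is stated in \cite{k4}, but we know of no proof
for graphs.

We settle these questions for QED, $\phi^3$ and $\phi^4$ theory. The
main theorem is stated in section \ref{graphs}. We first treat nested
and disjoint insertions with a limited number of insertion places
(section \ref{nested}). Overlapping divergences are then reduced to this
case by a filtration (section \ref{ov}). In section \ref{trees} we
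obtain the isomorphisms with words and with rooted trees, and the number
of primitive elements at every loop order. Section \ref{R} draws the
consequences for renormalization.

\section{Feynman graphs and the Hopf algebra}
\label{graphs}

We consider $\phi^3$ theory in six dimensions, $\phi^4$ theory in four,
and QED with $N\geq1$ fermion flavours. For the scalar theories we put
$N=1$. The valence of the vertices is denoted by $m\in\{3,4\}$.

Graphs are made of half-edges, and the unpaired ones are the legs.
Isomorphisms respect particle types and fermion arrows and may permute
the legs. Self-loops and odd fermion loops are allowed. A graph is
\emph{divergent} if it is one-particle irreducible (1PI), has a loop,
and has the legs of a propagator or of a vertex of the theory. It is
then called a \emph{self-energy} or a \emph{vertex graph}. As in
\cite{kw}, graphs with three or four photon legs do not count as
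divergent.

A subgraph consists of some vertices and some of the edges between them.
All other half-edges at these vertices are its legs. Two subgraphs
\emph{overlap} if they share a vertex and neither contains the other. In
$\Gamma/\gamma$ a vertex graph $\gamma$ is replaced by a plain vertex
and a self-energy by a plain line. Thus we use neither marked holes nor
two-point vertices.

Let $\A$ be the polynomial algebra over $\Q$, with unit $e$, on the
isomorphism classes of divergent graphs. It is a Hopf algebra, graded by
the loop number, with coproduct \cite{ck2}
\[
\Delta[\Gamma]=e\otimes\Gamma+\Gamma\otimes e+
\sum \gamma_1\cdots\gamma_r\otimes\Gamma/(\gamma_1\cdots\gamma_r)~.
\]
The sum is over nonempty sets of disjoint proper divergent subgraphs. By
the Milnor--Moore theorem \cite{mm}, $\A$ is the graded dual of the
enveloping algebra of a Lie algebra $\g$, the insertion Lie algebra. Its
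graded cohomology $H^k(\g)$ is that of the exterior algebra on the
divergent graphs, with the derivation
\begin{equation}
d\Gamma=\sum_{\gamma}\gamma\wedge\Gamma/\gamma~,
\label{ce}
\end{equation}
where $\gamma$ runs through the proper divergent subgraphs.

For an example from QED, let $v$ and $\Pi$ be the one-loop vertex graph
and vacuum polarization. Let $\Gamma_1$ be the two-loop vacuum
polarization with two overlapping vertex subgraphs, and let $\Gamma_2$
be $v$ with $\Pi$ inserted. Then $d\Gamma_1=2v\wedge\Pi$ and
$d\Gamma_2=\Pi\wedge v$. Hence $v\wedge\Pi$ is exact, and the cocycle
$\Gamma_1+2\Gamma_2$ lifts to the primitive element
$\Gamma_1+2\Gamma_2-2v\Pi$, which involves graphs only.

\begin{theorem}
\label{main}
$H^k(\g)=0$ for $k>N$, and $H^N(\g)\neq0$. In particular $\g$ is a free
Lie algebra for $\phi^3$ theory, $\phi^4$ theory and one-flavour QED.
\end{theorem}

The second sentence follows from the first, because $H^2$ of a
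positively graded Lie algebra is dual to a minimal space of relations.
The proof of the first occupies the next two sections.

\section{Nested and disjoint divergences}
\label{nested}

We begin with an abstract model for insertions without overlap. A
\emph{kit} $K$ consists of a finite nonempty set of \emph{nodes},
finitely many \emph{sites} owned by each node, and a finite set of
\emph{gluings}. A gluing leads from a node, its source, to a site of
another node, its target. Several gluings may have the same source and
target. Nodes and sites carry types, and a gluing joins equal types.
Each type is either a \emph{line type} or a \emph{vertex type}. A site
is \emph{open} if it receives a gluing from every node of its type other
than its owner.

An \emph{assembly} is a set of gluings, together with a linear order on
those ending at each line site, such that
\begin{itemize}
\item every node is the source of at most one of them,
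\item every vertex site is the target of at most one of them,
\item the arrows from sources to owners of targets form no cycle.
\end{itemize}
It is thus a rooted forest on the nodes, whose roots are the nodes which
are not sources. Let $C^k(K)$ be spanned by the assemblies with $k$
roots, each equipped with an ordering $r_1\wedge\dots\wedge r_k$ of the
roots, an odd permutation changing the sign. The differential is the sum
over the removals of one gluing. Its source $i$ becomes a root, and the
new ordering is $i\wedge r_1\wedge\dots\wedge r_k$. We write $H^k(K)$
for the cohomology and $h(K)$ for the largest $k$ with $H^k(K)\neq0$, or
$0$ if there is none.

Let $x$ be a gluing from $i$ to a site $s$ of $j$. The kit
$K\setminus x$ is obtained by deleting $x$. In the \emph{contraction}
$K/x$ the nodes $i$ and $j$ merge into one node, which has the type and
the outgoing gluings of $j$ and the sites of both. Gluings from $j$ to
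sites of $i$ are dropped. If $s$ is a vertex site, it is dropped along
with its gluings. If it is a line site, it is replaced by two sites
$s^-$ and $s^+$, the places before and after $i$, each with a copy of
the remaining gluings to $s$. Apart from the dropped vertex site, open
sites stay open in $K/x$.

The assemblies without $x$ span the subcomplex $C(K\setminus x)$, and
those with $x$ are the assemblies of $K/x$. This gives an exact sequence
and a bound,
\begin{gather}
0\to C(K\setminus x)\to C(K)\to C(K/x)\to0~,\label{ses}\\
h(K)\leq\max\{h(K\setminus x),h(K/x)\}~.\label{dc}
\end{gather}
To bound $h(K)$ we may therefore delete gluings one after another, as
long as the contraction at each step obeys the bound.

The complexes $C(K)$ are related to Kozlov's complexes of directed trees
\cite{ko}, where sites have unlimited capacity, and to the cycle-free
chessboard complexes \cite{vz}, where each node has one site. The order
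of deletions in the next proof is adapted from Ziegler's treatment of
ordinary chessboard complexes \cite{zi}.

\begin{lemma}
\label{vertex}
Let all nodes $1,\dots,n$ of $K$ have the same vertex type. Suppose that
node $2$ owns at least one, and each node $j\geq3$ at least two, open
sites of this type. Then $h(K)\leq1$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Fix such a site
$s$ of node $2$ and a gluing $x$ from $1$ to $s$. We delete gluings in
three rounds and check that every contraction satisfies the hypothesis
after renumbering.

First delete the gluings to sites of node $1$. If such a gluing has
source $j$, the merged node inherits the open sites of $j$. The numbers
of open sites in the contraction are at least $(1,2,\dots,2)$.

Next delete the gluings to $s$ with source $j\neq1$. Here $j\geq3$, and
the merged node inherits two open sites from $j$. The numbers are at
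least $(0,2,\dots,2)$.

Finally delete the gluings from $1$ other than $x$. Let $s'$ be the
target of one of them. In the contraction node $1$ has disappeared, so
all originally open sites of the other nodes are open, except $s$ and
$s'$. Node $2$ may be left without any, and at most one further node
loses one. The numbers are at least $(0,1,2,\dots,2)$.

In the remaining kit, $x$ is the only gluing which involves node $1$ or
the site $s$. It can be added to every assembly not containing it. The
complex is then the cone of an isomorphism and has no cohomology.
\end{proof}

One site per node would not suffice: for three nodes with one open site
each and no multiple gluings one finds $H^2(K)=\Q$.

We turn to line types. A \emph{reduction} of $K$ at a node $i$ is any
kit on the nodes other than $i$ with the following two properties. Each
node owns at least as many open sites of every type as it does in $K$.
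Each node keeps its type, except that one node may take the type of $i$.

\begin{lemma}
\label{line}
Let $i$ be a node of line type, and let another node own an open site
$s$ of this type. If $h(K')\leq q$ for all reductions $K'$ at $i$, then
$h(K)\leq q$.
\end{lemma}

\begin{proof}
Fix a gluing $x$ from $i$ to $s$. First delete the gluings to sites of
$i$. Contracting one with source $j$ produces a node with the type of
$i$ and the open sites of $j$. If we call this node $j$, we have a
reduction. Then delete the gluings from $i$ other than $x$. Their
contractions are reductions without change of type.

Let $K_1$ be the remaining kit, and let $K_0$ be $K_1$ without $i$ and
$x$. Then $C^{k+1}(K_1\setminus x)=C^k(K_0)$. Up to sign, the connecting
map $H^k(K_1/x)\to H^k(K_0)$ of \eqref{ses} is induced by concatenating
the sequences at $s^-$ and $s^+$. This chain map has a section, which
puts everything at $s^+$. So the connecting maps are surjective, and
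$H^k(K_1)$ injects into $H^k(K_1/x)$. But $K_1/x$ is a reduction as
well.
\end{proof}

The types we need are a line type $f_a$ and a vertex type $v_a$ for each
flavour $a=1,\dots,N$, and the line type $p$ of the photon. The scalar
theories use only $f_1$ and $v_1$.

\begin{proposition}
\label{kit}
We have $h(K)\leq N$ under the following assumptions.
\begin{itemize}
\item[(i)] Every node of type $f_a$ or $v_a$ owns an open site of type
$f_a$. Every node of type $v_a$ owns two open sites of type $v_a$.
\item[(ii)] If there are nodes of type $p$, then at least one node owns
an open site of type $p$, and so does every node of another type.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the number of nodes and then on the number of
gluings. A single node is trivial, so let there be at least two.

If there are nodes of type $p$, choose one of them as $i$, if possible
one without an open site of type $p$. By (ii) some other node owns such
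a site. All reductions at $i$ satisfy (i) and (ii), and Lemma \ref{line}
applies.

Now let there be no node of type $p$. If a gluing $x$ joins nodes of
different flavours, its target is not among the sites required by (i).
Hence $K\setminus x$ and $K/x$ satisfy (i), and \eqref{dc} applies.

If there is no such gluing, $C(K)$ is the tensor product of the
complexes of at most $N$ kits, each with a single flavour $a$. It
suffices to show $h\leq1$ for these. Reductions at a node of type $f_a$
preserve (i). Lemma \ref{line} therefore leads to kits with a single
node or with nodes of type $v_a$ only, and the latter are covered by
Lemma \ref{vertex}.
\end{proof}

\section{Overlapping divergences}
\label{ov}

We now cut a graph along those subgraphs which cause no overlap, and
leave all overlaps inside the pieces. This is the idea of Gallai's
modular decomposition \cite{ga}. The analysis of crossing minimal cuts
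used below goes back to \cite{dkl}.

Let $\Gamma^+$ be the divergent graph $\Gamma$ with all legs joined to
one new vertex. For a set $X$ of vertices let $\ell(X)$ be the number of
edges of $\Gamma^+$ leaving $X$. For disjoint sets let $c(X,Y)$ be the
number of edges between them, so that
$\ell(X\cup Y)=\ell(X)+\ell(Y)-2c(X,Y)$. For arbitrary sets, counting
edges gives
\begin{equation}
\begin{split}
\ell(X\cap Y)+\ell(X\cup Y)&\leq\ell(X)+\ell(Y)~,\\
\ell(X\setminus Y)+\ell(Y\setminus X)&\leq\ell(X)+\ell(Y)~.
\end{split}
\label{sub}
\end{equation}
We need three facts.

\medskip\noindent
(A) \emph{If $\gamma$ is a proper divergent subgraph, the divergent
subgraphs of $\Gamma$ which do not overlap $\gamma$ correspond
bijectively to those of $\gamma$ together with those of
$\Gamma/\gamma$.} Indeed, such a subgraph lies in $\gamma$, is disjoint
from it, or contains it properly. In the last two cases, shrinking or
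reinserting $\gamma$ preserves its legs and the 1PI property.

\medskip\noindent
(B) \emph{Two self-energy subgraphs never overlap.} Since $\Gamma$ is
1PI, $\ell(X)\geq2$ for every nonempty set of its vertices. A
self-energy therefore contains all edges between its vertices, and we
may identify it with its vertex set. Suppose that $X$ and $Y$ overlap.
As $Y$ is 1PI, both legs of $X$ lead from $X\cap Y$ to $Y\setminus X$.
So every leg of $X\cup Y$ is a leg of $Y$. As $X$ is 1PI,
$\ell(Y)=\ell(X\cup Y)+c(X\cap Y,X\setminus Y)\geq4$, a contradiction.

\medskip\noindent
(C) Call a vertex graph \emph{undressed} if it has no self-energy
subgraph. \emph{This holds if and only if $\ell(X)\geq m$ for all
nonempty sets $X$ of its vertices.} Indeed, $\ell(X)<m$ means
$\ell(X)=2$, because $\ell$ is even for $m=4$. A minimal such $X$ spans
a 1PI subgraph, since otherwise it would split into two sets with
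$\ell=2$. By fermion number conservation this subgraph is a self-energy.

It follows that a vertex subgraph of an undressed graph contains all
edges between its vertices. For $m=4$, the same splitting argument shows
that every $X$ with $\ell(X)=4$ and $|X|\geq2$ is a vertex subgraph.
Moreover, inserting an undressed graph, with vertex set $X$, into
another one gives an undressed graph. The bound $\ell(Z)\geq m$ is clear
for $Z$ nested with or disjoint from $X$, and otherwise \eqref{sub}
gives $\ell(Z)\geq\ell(X\cap Z)+\ell(X\cup Z)-m\geq m$.

\medskip
For a vertex graph $\Gamma$ let $\bar\Gamma$ be the undressed graph
obtained by shrinking the maximal self-energies. By (A), its vertex
subgraphs $\bar\gamma$ correspond to those vertex subgraphs $\gamma$ of
$\Gamma$ which neither overlap a self-energy nor lie in one. We call
such a $\gamma$ \emph{tight} if $\bar\gamma$ overlaps no vertex subgraph
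of $\bar\Gamma$. In addition, every self-energy subgraph of any
divergent graph is called tight. A graph is tight in itself, and tight
subgraphs do not overlap each other.

Let $\sigma(\Gamma)$ count the self-energy subgraphs and $\nu(\Gamma)$
the tight vertex subgraphs. We order the weights
$w=(-\sigma,\nu)$ lexicographically. In the example of section
\ref{graphs} we have $w(v)=(0,1)$, $w(\Pi)=w(\Gamma_1)=(-1,0)$ and
$w(\Gamma_2)=(-1,1)$. So $d$ preserves the total weight on $\Gamma_2$
and raises it on the overlapping graph $\Gamma_1$.

\begin{lemma}
\label{weight}
For every proper divergent subgraph,
$w(\gamma)+w(\Gamma/\gamma)\geq w(\Gamma)$, with equality if and only if
$\gamma$ is tight. In that case (A) matches the tight subgraphs of
$\Gamma$ with those of $\gamma$ and $\Gamma/\gamma$.
\end{lemma}

\begin{proof}
If $\gamma$ overlaps a self-energy, it is not tight, and (A) gives
$\sigma(\gamma)+\sigma(\Gamma/\gamma)<\sigma(\Gamma)$. Otherwise
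$\sigma$ is additive and we must compare $\nu$.

If $\gamma$ is a self-energy or lies in one, then $\Gamma$ and
$\Gamma/\gamma$ either are both self-energies or have the same undressed
graph. Hence $\nu(\Gamma/\gamma)=\nu(\Gamma)$. The claim follows because
$\nu(\gamma)=0$ exactly when $\gamma$ is a self-energy.

In the remaining case we may replace $\gamma$ and $\Gamma$ by
$\bar\gamma$ and $\bar\Gamma$. A tight subgraph of $\Gamma$ does not
overlap $\gamma$, and (A) sends it to a tight subgraph of $\gamma$ or of
$\Gamma/\gamma$. This proves the inequality. If $\gamma$ is not tight in
$\Gamma$, the tight subgraph $\gamma$ of $\gamma$ is missed, and the
inequality is strict. If $\gamma$ is tight, (A) applies to all divergent
subgraphs and preserves overlaps in both directions.
\end{proof}

A \emph{node} is now a divergent graph without proper tight subgraphs,
for instance $v$, $\Pi$ or $\Gamma_1$. A finite family $\NN$ of nodes,
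repetitions allowed, defines a kit $K(\NN)$. Its line sites are the
internal edges of all nodes, each with a chosen direction. Its vertex
sites are the vertices of those nodes which are vertex graphs. A gluing
of $i$ to a site of $j$ is a type-preserving bijection between the legs
of $i$ and the half-edges of the site, subject to the condition that $i$
be tight in the graph obtained by inserting $i$ alone into $j$. Carrying
out the insertions of an assembly produces one divergent graph for each
root.

\begin{lemma}
\label{local}
All sites of $K(\NN)$ are open. The tight subgraphs of the graphs built
from an assembly are exactly the subgraphs built from one node and all
its descendants.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be overlapping vertex subgraphs of an undressed graph
$\Gamma$. Put $A=X\cap Y$, $B=X\setminus Y$, $Z=Y\setminus X$, and let
$Z'$ be the complement of $X\cup Y$ in $\Gamma^+$. By \eqref{sub} and
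(C), all four sets have $\ell=m$. From $\ell(X)=m$ we get $2c(A,B)=m$,
so that $m=4$. In the same way $c(A,Z)=c(B,Z')=2$. Thus two legs of $X$
lead from $A$ to $Z$ and the other two from $B$ to $Z'$.

For the first claim, only the vertex sites of $\phi^4$ theory are
therefore in question. Let $W$ be a set of vertices of $\Gamma^+$ with
$\ell(W)=4$. A splitting of $W$ into two sets with $\ell=4$ cuts two
edges and divides the four edges leaving $W$ into two pairs. All
splittings give the same pairing. Otherwise two of them would divide $W$
into four parts, each meeting one of the outgoing edges. Since each part
has $\ell\geq4$, at least six edges would run between the parts, whereas
the two splittings cut at most four.

Apply this to $X$ and to its complement, where $X$ is a node $i$
inserted into a node $j$. We get at most one pairing of the legs of $i$
and at most one pairing of the half-edges of the site, neither depending
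on the bijection. If $X$ is overlapped, the bijection matches the two
pairings. Since four objects can be paired in three ways, some bijection
does not match them. So the site is open.

For the second claim we may assume that there is one root, and we use
induction on the number of nodes. By Lemma \ref{weight} it suffices to
find a childless node, other than the root, which is tight in the
assembled graph $\Gamma$. Descendants of self-energy nodes are
self-energies, so this is clear unless all nodes are vertex graphs. Then
$\Gamma$ is undressed by (C). Let $X$ be a childless node, glued at the
vertex $u$ of the node $j$, and suppose that $Y$ overlaps $X$.

In the above notation $m=4$, and $Z$ and $Z'$ partition the vertices of
$(\Gamma/X)^+$ other than $u$. Say that two sets \emph{cross} if they
divide the vertices of this graph into four nonempty parts. The graph
$j^+$ arises from $(\Gamma/X)^+$ by shrinking disjoint sets $S$ which
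avoid $u$. These are the subgraphs built on the other children of $j$,
and the complement of the subgraph built on $j$. By induction, each $S$
is a tight subgraph or the complement of one. Now $Z$ is a vertex or a
vertex subgraph, and $Z'$ is the complement of the vertex subgraph
$Z\cup\{u\}$. Hence $S$ crosses neither $Z$ nor $Z'$.

If $S$ met both sets, it would consequently contain both, and $j^+$
would have two vertices only. This is impossible, because a vertex graph
has at least two vertices. So each $S$ lies in $Z$ or in $Z'$. Then $Y$
descends to a vertex subgraph which overlaps $X$ in the graph made of
$X$ and $j$ alone. This contradicts the definition of a gluing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At fixed total loop number the complex \eqref{ce} has finite dimension.
Filter it by the sum of the weights of the factors. By Lemma
\ref{weight}, the associated graded differential $d_0$ is given by
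\eqref{ce} with tight $\gamma$ only. It suffices to prove the vanishing
for $d_0$.

Take a family of graphs, and in each tight subgraph shrink the maximal
proper tight subgraphs. By Lemma \ref{weight} this gives a family $\NN$
of nodes and an assembly of $K(\NN)$ which rebuilds the graphs. By Lemma
\ref{local}, every assembly is recovered from its graphs in this way,
and cutting out a tight subgraph amounts to removing a gluing. The
decomposition is canonical. Isomorphisms between families of graphs
therefore correspond to those automorphisms of the disjoint union $\NN$
which carry one assembly to the other; an automorphism reversing an edge
reverses the order on it. Sending an assembly to the exterior product of
its graphs thus identifies the complex of $d_0$, in positive degrees,
with a direct sum of coinvariants,
\[
\bigoplus_{\NN}\; C(K(\NN))_{\mathrm{Aut}(\NN)}~,
\]
over the isomorphism classes of families. Coinvariants of a finite group
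are exact over $\Q$, so we can apply Proposition \ref{kit}.

In the scalar theories every node has an internal edge and every vertex
graph has two vertices, which is (i). In QED a 1PI graph of type $f_a$
or $v_a$ has at least two vertices on its open fermion line. Hence it
has an internal line of flavour $a$ and an internal photon. A photon
self-energy has an internal photon unless it is one of the one-loop
graphs $\Pi_1,\dots,\Pi_N$. So (i) and (ii) hold unless all nodes of
$\NN$ are among the $\Pi_a$. In that case there are no gluings. The
summand is spanned by one exterior product of graphs $\Pi_a$, which
vanishes if it has more than $N$ factors. This proves $H^k(\g)=0$ for
$k>N$.

For $N=1$ every one-loop graph gives a nonzero class. For $N\geq2$ note
that no term of \eqref{ce} has the form $\Pi_a\wedge\Pi_b$, because
$\Pi_b$ has no internal photon. The cocycles
$\Pi_1\wedge\dots\wedge\Pi_k$ with $k\leq N$ are therefore not exact.
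\end{proof}

By the Shirshov--Witt theorem, Lie subalgebras of a free Lie algebra are
free \cite{re}. For $N=1$, freeness thus passes to every class of graphs
which is closed under insertion. Examples are quenched QED, QED without
odd fermion loops, and $\phi^4$ theory without self-loops.

\section{Words and rooted trees}
\label{trees}

Let $P=\bigoplus P_n$ be the space of primitive elements of $\A$, and
let $t_n$ be the number of divergent graphs with $n$ loops. The shuffle
algebra $\mathrm{Sh}(P)=\bigoplus_{k\geq0}P^{\otimes k}$ is spanned by
words in $P$. Its product is the shuffle and its coproduct is
deconcatenation, so it is the cofree connected coalgebra on $P$.

In characteristic zero, $P$ meets the square of the augmentation ideal
trivially \cite{mm}. Choose a graded projection $\pi:\A\to P$ which
annihilates this square and $e$. With the counit $\varepsilon$ and the
iterated coproducts $\Delta^{k-1}:\A\to\A^{\otimes k}$, put
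\[
\Phi[X]=\varepsilon[X]+\sum_{k\geq1}\pi^{\otimes k}\circ\Delta^{k-1}[X]~.
\]

\begin{theorem}
\label{shuffle}
For $N=1$ the map $\Phi:\A\to\mathrm{Sh}(P)$ is an isomorphism of graded
Hopf algebras, and
\begin{equation}
\sum_{n\geq1}(\dim P_n)\,z^n=1-\prod_{n\geq1}(1-z^n)^{t_n}~.
\label{prim}
\end{equation}
\end{theorem}

\begin{proof}
$\Phi$ is the coalgebra map which lifts $\pi$. It is multiplicative
because $\pi[XY]=\pi[X]\varepsilon[Y]+\varepsilon[X]\pi[Y]$, and
injective because it is injective on $P$. By Theorem \ref{main} the
enveloping algebra of $\g$ is a tensor algebra on a copy of
$\g/[\g,\g]$, which is the graded dual of $P$. So $\A$ and
$\mathrm{Sh}(P)$ have equal dimensions in each degree. This gives both
claims.
\end{proof}

Let $\HH(D)$ be the Hopf algebra of rooted trees with vertices decorated
by a set $D$ \cite{ck}. Its dual Lie algebra is free \cite{f,ch}, so
that $\HH(D)$ is likewise the shuffle algebra on its primitive elements.
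Positive degrees assigned to the decorations define a grading of
$\HH(D)$.

\begin{theorem}
\label{tree}
(a) For $\phi^3$ theory, $\phi^4$ theory and one-flavour QED, $\A$ is
isomorphic, as an ungraded Hopf algebra, to the Hopf algebra of
undecorated rooted trees.

(b) For one-flavour QED there is an isomorphism $\A\cong\HH(D)$ which
preserves the loop number. The numbers $D_n$ of decorations of degree
$n$ are given by
\begin{equation}
\sum_{n\geq1}D_nz^n=\Big(\sum_{n\geq1}t_nz^n\Big)
\prod_{n\geq1}(1-z^n)^{t_n}~.
\label{deco}
\end{equation}

(c) For QED with $N\geq2$, $\A$ is not isomorphic to any $\HH(D)$, not
even as a coalgebra.
\end{theorem}

\begin{proof}
(a) Each theory has infinitely many graphs without subdivergences, and
the tree algebra has primitive elements in every degree \cite{bk}. Both
sides are therefore shuffle algebras on a space of countably infinite
dimension.

(b) A tree is a decoration together with a forest. The numbers $\tau_n$
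of trees of degree $n$ are thus determined recursively by
$\sum\tau_nz^n=(\sum D_nz^n)\prod(1-z^n)^{-\tau_n}$. If the integers
defined by \eqref{deco} are nonnegative, we get $\tau_n=t_n$. The two
shuffle algebras then have the same graded dimensions and are
isomorphic. By \eqref{prim}, $D_n=t_n-\sum_{k<n}t_{n-k}\dim P_k$, and
$\dim P_k\leq t_k$. It is therefore enough to show
\begin{equation}
\sum_{k=1}^{n-1}t_kt_{n-k}\leq t_n~.
\label{conv}
\end{equation}

We count graphs by the zero-dimensional Dyson equations, as in
\cite{clp,mo}. QED graphs with labelled legs have no automorphisms, so
no symmetry factors occur. Let $F=\sum F_nz^n$ count the fermion
self-energies, $\tilde F$ the photon self-energies with ordered legs,
and $V$ the vertex graphs. Put $G=1/(1-F)=\sum G_nz^n$. The equations
\[
F=zG(1+V)/(1-\tilde F)~,\qquad \tilde F=zG^2(1+V)
\]
give $\tilde F=F$. A vertex graph is a fermion self-energy with a photon
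leg attached to one of its $2n-1$ internal fermion lines, so
$V=2zF'-F$. Hence $F=zG+2z^2G'$, that is
\[
F_{n+1}=(2n+1)G_n\geq(2n+1)F_n=:u_n~,\qquad 2nF_n\leq t_n\leq u_n~.
\]
The first values are $F_n=1,3,20,189,2232$ and $u_n=3,15,140,1701$. We
show $\sum_k u_ku_{n-k}\leq2nF_n$, which implies \eqref{conv}. For
$n=2,3,4,5$ this reads $9\leq12$, $90\leq120$, $1065\leq1512$ and
$14406\leq22320$. For $n\geq6$ we use $u_{n-k}\leq F_{n-k+1}$ to get
\[
\sum_{k=1}^{n-1}u_ku_{n-k}\leq2F_n\sum_{k\leq n/2}r_k~,\qquad
r_k=u_k\,\frac{(2n-2k+1)!!}{(2n-1)!!}~.
\]
Here $r_1=3$, $r_2\leq15/11$, $r_3\leq140/99$ and $r_4\leq1701/2145$.

There are $(2k+1)!\,(2k-1)!!$ Wick contractions of $2k$ labelled
vertices and two fermion legs, and each graph counted by $G_k$ accounts
for $(2k)!$ of them. So $G_k\leq(2k+1)!!$ and
$u_k\leq(2k-1)(2k+1)!!$. Since $n\geq2k$,
\[
r_k\leq b_k:=\frac{(2k-1)\,((2k+1)!!)^2}{(4k-1)!!}~.
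\]
We have $b_5=93555/62985<3/2$, and
$b_{k+1}/b_k\leq\frac{11}{9}(\frac{13}{21})^2<1$ for $k\geq5$. Thus
$r_k\leq3/2$ for all $k\geq2$, and
$\sum r_k\leq3+\frac32(\frac n2-1)\leq n$.

(c) In $\HH(D)$ the tensor product of any two primitive elements has the
form $\Delta[X]-e\otimes X-X\otimes e$. If this held for
$\Pi_1\otimes\Pi_2$ in $\A$, antisymmetrization would make
$\Pi_1\wedge\Pi_2$ exact. We have seen that it is not.
\end{proof}

The argument for (c) also applies to QCD, with the quark loop and the
ghost loop in the gluon propagator. For the scalar theories the analogue
of (b) holds exactly when the coefficients of \eqref{deco} are
nonnegative. We have not proved this inequality.

In one-flavour QED we have $t_1=3$ and $t_2=14$. At two loops there are
thus $11$ independent primitive elements and $D_2=5$ decorations. The
isomorphism in (b) cannot map the span of the trees onto the span of the
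graphs. Indeed, the two-vertex tree with $\Pi$ at both vertices has the
reduced coproduct $\Pi\otimes\Pi$. In $\A$ this is attained by
$\frac12\Pi^2$, but by no linear combination of single graphs.

\section{Renormalization}
\label{R}

Let $N=1$ and identify $\A$ with $\mathrm{Sh}(P)$. After choosing a
basis of $P$, every graph is a unique linear combination of words
$a_1\dots a_k$, and every word is a polynomial in graphs of the same
theory. On words the antipode has a single term,
\[
S[a_1\dots a_k]=(-1)^k\,a_k\dots a_1~.
\]
Let $\varphi$ be a character of $\A$ with values in Laurent series, and
let $R$ be the projection onto the pole part. The Bogolyubov recursion
for the counterterms $\varphi_-$ \cite{ck2} becomes
\[
\varphi_-[a_1\dots a_k]=-R\Big[\varphi[a_1\dots a_k]+
\sum_{j=1}^{k-1}\varphi_-[a_1\dots a_j]\,\varphi[a_{j+1}\dots a_k]\Big]~.
\]
This is the recursion for a chain of nested divergences. Overlapping and
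disjoint subdivergences have both been removed by a change of basis
within $\A$.

For $a\in P$ let $B_a$ append the letter $a$ to a word. Then $B_a[e]=a$
and
\[
\Delta\circ B_a[X]=B_a[X]\otimes e+(\mathrm{id}\otimes B_a)\circ\Delta[X]
\qquad\text{for all }X\in\A~.
\]
So every primitive element, including $\Gamma_1+2\Gamma_2-2v\Pi$, comes
from a Hochschild one-cocycle defined on the whole algebra of graphs.

Finally, let $N$ be arbitrary. The Hochschild complex
$\mathrm{Hom}(\A,\A^{\otimes k})$ of \cite{ck} computes
$\mathrm{Ext}^k(\A,\Q)$ in the category of $\A$-comodules. The minimal
injective resolution of $\Q$ has the terms $\A\otimes H^k(\g)$, so by
Theorem \ref{main} it has length $N$. The Hochschild cohomology
therefore vanishes for $k>N$. For the same reason, the inclusion
$\Q e\subset\A$ induces a surjection of $\mathrm{Ext}^N(\A,\Q)$ onto
$\mathrm{Ext}^N(\Q,\Q)=H^N(\g)\neq0$. The vanishing above degree one
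stated in \cite{k4} is thus true for the graph algebras of $\phi^3$
theory, $\phi^4$ theory and one-flavour QED, and false for that of QED
with two or more flavours.

\end{document}
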